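\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bp}{\noindent{\it Proof. }}
\newcommand{\ep}{\hfill$\Box$\par\medskip}
\newcommand{\definition}{\medskip\noindent{\bf Definition. }}
\newcommand{\remark}{\medskip\noindent{\bf Remark. }}
\newcommand{\topic}[1]{\medskip\noindent{\it #1}\par\noindent}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cE}{{\cal E}}
\newcommand{\pic}{{\rm Pic}}
\newcommand{\vp}{\varphi}

\begin{document}

\title{A degree criterion for linearisable mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise the linearisable nonautonomous birational mappings of the
plane by their degrees. The steps of the mapping have bounded degree, but
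their dependence on time is arbitrary. If the successive differences of the
degree sequence are eventually bounded, by a constant independent of the
starting time, then a change of variables of bounded degree reduces the
mapping to two projective mappings in cascade. Every such cascade has this
property. Neither singularity confinement nor analytical stability is
assumed. We also obtain a criterion in terms of base points, and give a
mapping whose degrees lie between two linear functions, from every starting
time, but which is not linearisable.
\end{abstract}

\section{Introduction}

The growth of the degrees of the iterates is among the most widely used
tests of discrete integrability \cite{bv}. For second-order mappings it is
also expected to indicate the method of integration. Quadratic growth goes
with elliptic functions and discrete Painlev\'e equations \cite{sakai},
while linear growth goes with linearisability \cite{rglo}.

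For autonomous mappings this expectation is a theorem. Diller and Favre
\cite{df} proved that a birational mapping of the plane with linear degree
growth preserves a pencil of rational curves. Blanc and D\'eserti \cite{bd}
expressed the growth rate through the number of base points. Lonjou,
Przytycki and Urech \cite{lpu} extended the classification to finitely
generated groups, where growth is measured by the largest degree of a word
of given length.

Linearisable mappings, however, usually contain free functions of the
independent variable. Takenawa, Eguchi, Grammaticos, Ohta, Ramani and
Satsuma \cite{tegors} studied three mappings of this kind. They constructed
spaces of initial conditions with infinitely many blow-ups and computed the
degrees. For the two mappings with linear growth they found a fibration
which reduces the mapping to a cascade (see also \cite{ct}). Their
computation is made separately for each mapping, and they point out that the
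construction of analytically stable surfaces need not terminate for a
general sequence of mappings.

The general nonautonomous theory is due to Mase \cite{mase}. It assumes a
space of initial conditions obtained by finitely many blow-ups, with an
action on the Picard group that is independent of time, and this excludes
linear growth. Mase also showed by examples how freely the degrees of a
nonautonomous mapping can be prescribed. We know of no earlier theorem which
deduces linearisability from the degrees when the coefficients are
arbitrary.

In this paper we prove such a theorem. Let $d(m,n)$ be the degree of the
evolution from time $m$ to time $n$, and let the single steps have bounded
degree. We show the following.

a) If $\limsup_{n\to\infty}|d(m,n+1)-d(m,n)|$ is bounded independently of
$m$, the mapping is linearisable. Up to a change of variables of bounded
degree, this condition is also necessary (Theorem~\ref{main}). In particular
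every mapping with $d(m,n)=c(n-m)+O(1)$ is linearisable.

b) If $d(0,n)\to\infty$, the mapping is linearisable if and only if $d(0,n)$
is at most a constant times the number of base points
(Theorem~\ref{second}).

c) The condition in a) cannot be replaced by two-sided linear bounds on
$d(m,n)$, and its constant cannot be allowed to depend on $m$
(Section~\ref{examples}).

The fibrations found in \cite{tegors} are thus forced by the degree
sequences.

\section{Preliminaries}

Throughout, a {\it mapping} is a sequence of birational maps
$\vp_n:\PP^2\dashrightarrow\PP^2$, $n\geq0$, over $\mathbb C$, with
$\deg\vp_n\leq D$ for some $D$.

\definition (degrees and base points)
For $m\leq n$ let $d(m,n)=d(n,m)$ be the degree of
$\vp_{n-1}\circ\cdots\circ\vp_m$. Let $b(m,n)$ be the number of its base
points, infinitely near ones included. The degrees are called
{\it unbounded} if $d(0,n)$ is unbounded.

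\definition (bounded increments)
The mapping has {\it bounded increments} if there is a constant $C$ such
that
\begin{equation}\label{bi}
\limsup_{n\to\infty}|d(m,n+1)-d(m,n)|\leq C\qquad\mbox{for every }m\geq0.
\end{equation}
The time from which the bound holds may depend on $m$ in any way.

\definition (linearisable mapping)
A {\it gauge transformation} replaces $\vp_n$ by
$g_{n+1}\circ\vp_n\circ g_n^{-1}$, where the $g_n$ are birational maps of
bounded degree. The mapping is {\it linearisable} if a gauge transformation
brings it to the form
\begin{equation}\label{cascade}
\overline u=\frac{\lambda_1u+\lambda_2}{\lambda_3u+\lambda_4},\qquad
\overline v=\frac{\Lambda_1(u)v+\Lambda_2(u)}{\Lambda_3(u)v+\Lambda_4(u)},
\end{equation}
with constants $\lambda_i$ and polynomials $\Lambda_i$ depending on $n$.

\remark The bound on $\deg g_n$ is essential, since
$g_n=(\vp_{n-1}\circ\cdots\circ\vp_0)^{-1}$ turns any mapping into the
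identity. This choice also shows that mappings with bounded degrees are
linearisable.

\topic{The Picard group of all blow-ups}
We use the $\vp_n$ to regard the planes at all times as birational models of
one surface. Let $\cZ$ be the direct limit, under pull-back, of the groups
$\pic(X)$ of all its smooth projective models. This is the Picard--Manin
lattice \cite{manin,cantat}. For each model $X$ there is an orthogonal
decomposition
\[
\cZ=\pic(X)\oplus\bigoplus_p\ZZ E_p,\qquad E_p^2=-1,
\]
where $p$ runs over the proper and infinitely near points of $X$ and $E_p$
is the total transform of $p$. The canonical classes define a linear form
$z\mapsto K\cdot z$ on $\cZ$, with $K\cdot E_p=-1$.

Let $L_n$ be the class of a line in the $n$th plane, so that
$L_m\cdot L_n=d(m,n)$. The {\it $m$th basis} of $\cZ$ consists of $L_m$ and
the $E_p$ over the $m$th plane. In this basis
\begin{equation}\label{noether}
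L_n=d(m,n)L_m-\sum_p\mu_pE_p,\qquad \mu_p\geq0,\qquad
\sum_p\mu_p=3d(m,n)-3.
\end{equation}
For $m\le n$, $b(m,n)$ is the number of nonzero $\mu_p$. The Euclidean norm
in this basis satisfies
\[
\|z\|_m^2=2(z\cdot L_m)^2-z^2,\qquad |z\cdot z'|\leq\|z\|_m\|z'\|_m.
\]
The {\it support} of $z$ is the set of basis vectors with nonzero
coefficient. It has at most $\|z\|_m^2$ elements.

\topic{Isotropic classes}
We call $\omega\in\cZ$ {\it isotropic} if $\omega^2=0$ and
$a=\omega\cdot L_m>0$ for some $m$. Put $d=d(m,n)$. Since $L_n/d-\omega/a$
is orthogonal to $L_m$, we have
\begin{equation}\label{close}
\left\|\frac{L_n}{d}-\frac{\omega}{a}\right\|_m^2
=\frac{2\,\omega\cdot L_n}{ad}-\frac1{d^2}.
\end{equation}
In particular $\omega\cdot L_n\geq1$ for all $n$. A {\it rational pencil} is
the fibre class $\omega$ of a morphism $X\to\PP^1$ with general fibre
$\PP^1$, on some model $X$. Its general member has degree $\omega\cdot L_n$
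in the $n$th plane.

\topic{Sunflowers}
Vectors $z_1,\dots,z_r$ form a {\it sunflower} with {\it core} $c$ if
$z_i=c+f_i$, where $c$ and the {\it petals} $f_1,\dots,f_r$ have pairwise
disjoint supports. By the theorem of Erd\H os and Rado \cite{er}, any
sufficiently large family of sets of bounded size contains $r$ sets whose
pairwise intersections all coincide. Apply this to supports, and then the
pigeonhole principle to the coefficients on the common intersection. It
follows that any sufficiently large set of integer vectors of bounded norm
contains a sunflower with a prescribed number of members.

\begin{lemma}\label{core}
For positive integers $a,B$ there is $M_0$ with the following property. Let
$z_1,\dots,z_M\in\cZ$, $M\geq M_0$, be pairwise orthogonal, with
$0<-z_j^2\leq B$ and $z_j\cdot L_m=a$. Then there is an isotropic class
$\omega$ with $\omega\cdot L_m=a$ and
\[
\omega\cdot L_n\leq\max_j|z_j\cdot L_n|+\frac{3B\,d(m,n)}{M}
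\qquad\mbox{for all }n.
\]
\end{lemma}

\bp We work in the $m$th basis. The $z_j$ are distinct and
$\|z_j\|_m^2\leq\rho:=2a^2+B$. For large $M_0$ we may therefore assume that
$z_i=\omega+f_i$, $i\leq\rho+2$, is a sunflower. Then $\omega\cdot L_m=a$
and $\omega^2=z_1\cdot z_2=0$. For any $j\leq M$, some petal $f_i$ with
$i\neq j$ avoids the support of $z_j$. Hence
$z_j\cdot\omega=z_j\cdot z_i=0$.

It follows that the vectors $z_j-\omega=\sum_pc_{jp}E_p$ are pairwise
orthogonal, with squared norms between $1$ and $B$. Bessel's inequality
gives $\sum_j|c_{jp}|\leq\sum_jc_{jp}^2\leq B$ for each $p$. By
(\ref{noether}) we get $\sum_j|(z_j-\omega)\cdot L_n|\leq3B\,d(m,n)$, and
the smallest term of this sum gives the assertion. \ep

We can now state the main result.

\begin{thm}\label{main}
{\rm i)} A mapping is linearisable if and only if some gauge transform of it
has bounded increments.\\
{\rm ii)} A mapping with unbounded degrees has bounded increments if and
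only if there is a rational pencil $\omega$ such that $\omega\cdot L_n$
equals a constant $k$ for all large $n$. In this case
\[
d(m,n)=\frac{k^2}{2}\,b(m,n)+O(1)
\]
uniformly for all sufficiently large $m\leq n$.
\end{thm}

\topic{Strategy to obtain the fibration}
There is no single linear map of a Picard group whose invariant class could
be computed. We look instead for an isotropic class with bounded
intersection with all $L_n$. If there is none, Lemma~\ref{core} shows that,
on a certain set of short vectors, the intersection with each $L_n$ depends
on a bounded number of coordinates. By induction on this number we write
$d(0,n+1)-d(0,n)$ as the increment of a bounded sequence, so the degrees are
bounded. This is done in Section~\ref{sec3}. In Section~\ref{sec4} we show
that the isotropic class gives a rational pencil.

\section{Mappings with bounded increments}\label{sec3}

In this section we assume (\ref{bi}). Put $\delta_n=L_{n+1}-L_n$. Then
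\[
0\leq-\delta_n^2\leq2D,\qquad \delta_n\cdot L_m=d(m,n+1)-d(m,n).
\]
We can therefore fix a positive integer $s$ such that
\begin{equation}\label{s}
\|\delta_n\|_0\leq s\ \mbox{ for all }n,\qquad
\|\delta_n\|_m\leq s\ \mbox{ for each $m$ and all large }n.
\end{equation}

\begin{lemma}\label{lock}
Let $\omega$ be isotropic. If
$d(m,n)>8s^2(\omega\cdot L_m)(\omega\cdot L_n)$ for some $m,n$, then
$\omega\cdot L_j$ is constant for large $j$.
\end{lemma}

\bp Put $a=\omega\cdot L_m$ and $d=d(m,n)$. For large $j$ we have
$\|\delta_j\|_m\leq s$ and $|\delta_j\cdot L_n|\leq s$. By (\ref{close}),
\[
|\delta_j\cdot\omega|\leq\frac{as}{d}
+s\sqrt{\frac{2a\,\omega\cdot L_n}{d}}<\frac18+\frac12 .
\]
The left side is an integer, so it vanishes. \ep

The rest of the section proves the following proposition.

\begin{prop}\label{exist}
If the increments are bounded and the degrees are unbounded, there is an
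isotropic class $\omega$ such that $\omega\cdot L_n$ is bounded.
\end{prop}

\subsection{Short vectors}\label{short}

Suppose that there is no such class. Norms and supports now refer to the
$0$th basis. Put
\[
\cN_B=\{z\in\cZ:\ \|z\|\leq B,\ |z\cdot L_n|\leq B\mbox{ for all }n\},
\qquad \cN=\bigcup_{B\geq1}\cN_B.
\]
Our supposition says that $z^2\neq0$ for every nonzero $z$ in the group
$\cN$.

\begin{lemma}\label{few}
For each $B$ there is $N_1(B)$ such that, for every $m$, any family of
classes $z\in\cZ$ with pairwise disjoint supports, $\|z\|\leq B$ and
$0<|z\cdot L_m|\leq B$ has fewer than $N_1(B)$ members.
\end{lemma}

\bp Discard the member, if any, whose support contains $L_0$. If the family
is large enough then, after changes of sign, $M$ of the remaining members
have the same value $a=z\cdot L_m\in[1,B]$, with $M$ as large as we wish.
They are pairwise orthogonal and satisfy $0<-z^2\leq B^2$ and
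$z\cdot L_0=0$. Lemma~\ref{core} gives an isotropic $\omega$ with
\[
(\omega\cdot L_m)(\omega\cdot L_0)\leq3B^3d(0,m)/M.
\]
If $M>24B^3s^2$, Lemma~\ref{lock} gives $\omega\in\cN$, a contradiction. \ep

\begin{lemma}\label{closed}
The core of a sunflower with $N_1((s+2)B)$ members in $\cN_B$ belongs to
$\cN_B$.
\end{lemma}

\bp The core $c$ satisfies $|c\cdot L_0|\leq\|c\|\leq B$. If $c\notin\cN_B$,
let $m$ be the first index with $|c\cdot L_m|>B$. By (\ref{s}),
$|c\cdot L_m|\leq B+sB$. Every petal $f$ then satisfies
$0<|f\cdot L_m|\leq(s+2)B$, contrary to Lemma~\ref{few}. \ep

\subsection{Potentials}

Our induction needs a uniform bound, which we shall obtain from an
ultraproduct. For this reason we state abstractly the properties just
proved.

\definition (system)
Fix $s$ and an integer function $N(B)\geq2$. Let $P$ be a set with a marked
element $o$. Let $\ZZ^{(P)}$ be the lattice of finitely supported integer
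vectors, with its Euclidean norm and the form
$z\cdot z'=z_oz'_o-\sum_{p\neq o}z_pz'_p$. Let $\cN$ be a subgroup. Let
$\Sigma$ be a set of homomorphisms $\cN\to\ZZ$ which contains $z\mapsto z_o$
and is compact for pointwise convergence. Then $\cN$ is the union of the
sets
\[
\cN_B=\{z\in\cN:\ \|z\|\leq B,\ |\sigma(z)|\leq B
\mbox{ for all }\sigma\in\Sigma\}.
\]
We call $(P,\cN,\Sigma)$ a {\it system} if, for all $B$,
\begin{itemize}
\item[(S1)] $z^2\neq0$ for every nonzero $z\in\cN$;
\item[(S2)] no $\sigma\in\Sigma$ is nonzero on $N(B)$ elements of $\cN_B$
with pairwise disjoint supports;
\item[(S3)] the core of a sunflower with $N(B)$ members in $\cN_B$ belongs
to $\cN_B$.
\end{itemize}

Put $\cW=\cN_s$. Let $\Omega\subset\{-s,\dots,s\}^{\cW}$ be the compact set
of restrictions to $\cW$ of the elements of $\Sigma$. We give $\cN_B$ the
topology of coordinatewise convergence. Every system has the following four
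properties.

\medskip
(a) {\it $\cN_B$ is compact.} The integer vectors of norm at most $B$ form a
compact set. If $z$ lies in the closure of $\cN_B$, choose
$z_1,z_2,\dots\in\cN_B$ so that $z_j$ agrees with $z$ on the supports of
$z,z_1,\dots,z_{j-1}$. They form a sunflower with core $z$, so $z\in\cN_B$
by (S3).

\medskip
(b) {\it On $\cN_B$, each $\sigma\in\Sigma$ depends on at most $4B^2N(2B)$
coordinates, and is therefore continuous.} Take a maximal family of
disjointly supported elements of $\cN_{2B}$ on which $\sigma$ is nonzero,
and let $F$ be the union of their supports. Its size is bounded as stated by
(S2). If $z,z'\in\cN_B$ agree on $F$, maximality gives $\sigma(z-z')=0$.

\medskip
Let $\Omega_\ell$ be the set of $\alpha\in\Omega$ such that $\alpha(w)$
depends on at most $\ell$ coordinates of $w$, and put
$\Omega_{-1}=\emptyset$. By (b), $\Omega_\ell=\Omega$ for large $\ell$.

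\medskip
(c) {\it Every accumulation point of $\Omega_\ell$ lies in
$\Omega_{\ell-1}$.} Let $\alpha_i\to\alpha$ be a net with
$\alpha_i\neq\alpha$, where $\alpha_i$ depends on a set $F_i$ of at most
$\ell$ coordinates. Pass to a subnet along which the indicator functions of
the $F_i$ converge to that of a set $F$, so that $|F|\leq\ell$. If $w,w'$
agree on $F$, they eventually agree on $F_i$. Hence $\alpha$ depends only on
$F$. If $|F|=\ell$, then eventually $F_i=F$ and the $\alpha_i$ lie in a
finite set, which is impossible.

In particular $\Omega_\ell$ is compact. It is also {\it scattered}, meaning
that each nonempty subset has an isolated point.

\medskip
Let $\cN'$ be the smallest subgroup of $\cN$ which contains $\cW$ and meets
each $\cN_B$ in a closed set. A homomorphism $\cN\to\ZZ$ which is continuous
on each $\cN_B$ and vanishes on $\cW$ must vanish on $\cN'$. We say that
$(\alpha,\beta)\in\Omega^2$ has {\it difference} $z\in\cN'$ if
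\[
\beta(w)-\alpha(w)=z\cdot w\qquad\mbox{for all }w\in\cW.
\]
If $z,z'$ are two differences, then $z-z'$ is orthogonal to $\cN'$, so
$z=z'$ by (S1). We write $z=[\alpha,\beta]$. Differences are additive:
$[\alpha,\beta]+[\beta,\gamma]=[\alpha,\gamma]$. Let $\Delta_B$ be the set
of pairs with difference in $\cN_B$. The pairs in $\Delta_s$ are called
{\it edges}.

\medskip
(d) {\it $\Delta_B$ is compact and the difference is continuous on it. If
$z=[\alpha,\beta]$ satisfies $|\psi(z)|\leq A$ for all $\psi\in\Sigma$,
where $A\geq1$, then $z\in\cN_{2A}$.} The first assertion holds because the
graph of the difference is closed in the compact space
$\Omega^2\times(\cN'\cap\cN_B)$. For the second, let $\sigma,\tau\in\Sigma$
extend $\alpha,\beta$. The homomorphism $y\mapsto\tau(y)-\sigma(y)-z\cdot y$
vanishes on $\cN'$, so $z^2=\tau(z)-\sigma(z)$. Thus
$\|z\|^2=2z_o^2-z^2\leq2A^2+2A\leq4A^2$.

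\definition (potential)
A {\it potential} for $\psi\in\Sigma$ on a subset $Y\subset\Omega$ is a
continuous function $h:\Omega\to\ZZ$ such that
\begin{equation}\label{pot}
\psi([\alpha,\beta])=h(\beta)-h(\alpha)
\end{equation}
for every edge with both ends in $Y$.

\begin{prop}\label{potential}
In every system, every $\psi\in\Sigma$ has a potential on $\Omega$.
\end{prop}

\bp We show by induction on $\ell$, for all systems at once, that there is a
potential on $\Omega_\ell$. This is trivial for $\ell=-1$. Assume it for
$\ell-1$.

\medskip\noindent
{\it Step 1. There is $R\geq1$ such that, in every system, every $\psi$ has
a potential $h$ with $|h|\leq R$ on $\Omega_\ell\setminus S$, for some set
$S$ of at most $R$ points.}

Consider first one system and one $\psi$, and take a potential $h$ on
$\Omega_{\ell-1}$. The edges in $\Omega_\ell$ which violate (\ref{pot}) form
a compact set, since both sides of (\ref{pot}) are continuous and
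integer-valued. By (c), each of these edges has an end which is isolated in
$\Omega_\ell$. By compactness, a finite set $S$ of isolated points meets all
of them.

Suppose now that for each $i\geq1$ the value $R=i$ fails for some system
$(P^i,\cN^i,\Sigma^i)$ and some $\psi^i$. Fix a nonprincipal ultrafilter on
the positive integers; limits and ``almost all'' refer to it. Let $P$ be the
ultraproduct of the marked sets $P^i$. A sequence $z^i\in\cN^i_B$, with $B$
independent of $i$, defines a vector $z\in\ZZ^{(P)}$. Let $\cN$ be the group
of these vectors. A sequence $\sigma^i\in\Sigma^i$ defines a homomorphism
$z\mapsto\lim\sigma^i(z^i)$. Let $\Sigma$ be the closure of the set of these
homomorphisms.

Since the supports have bounded size, the norms, products, equalities and
disjointness relations among finitely many such $z$ are those of the $z^i$
for almost all $i$. Also $z\in\cN_B$ if and only if $z^i\in\cN^i_B$ for
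almost all $i$. Hence (S1)--(S3) hold; note that (S2) is preserved by taking
the closure. Sequences of points of $\Omega^i_\ell$ define points of
$\Omega_\ell$, and sequences of edges define edges. Two sequences which
differ for almost all $i$ define different points, as one sees by choosing
$w^i\in\cW^i$ on which they differ.

Take $h$ and $S$ as above for this system and $\psi=(\psi^i)$. There are
$w_1,\dots,w_r\in\cW$ such that, with
$e(\alpha)=(\alpha(w_1),\dots,\alpha(w_r))$, we have $h=H\circ e$ for a
function $H$ on $\{-s,\dots,s\}^r$, and each point of $S$ is the only point
of $\Omega_\ell$ with its value of $e$. Define $e^i$ using
$w^i_1,\dots,w^i_r$, and put
\[
h^i=H\circ e^i,\qquad
S^i=\{\alpha\in\Omega^i_\ell:\ e^i(\alpha)\in e(S)\}.
\]
For almost all $i$ the map $e^i$ is injective on $S^i$, since otherwise two
points of $\Omega_\ell$ would share a value in $e(S)$. For almost all $i$
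the function $h^i$ is a potential for $\psi^i$ on
$\Omega^i_\ell\setminus S^i$, since otherwise an edge in
$\Omega_\ell\setminus S$ would violate (\ref{pot}). But $|S^i|\leq|S|$ and
$|h^i|\leq\max|H|$. This contradicts the choice of the systems.

\medskip\noindent
{\it Step 2. There is a closed equivalence relation $\cE$ on $\Omega_\ell$
which contains the edges in $\Omega_\ell$ and is contained in some
$\Delta_B$.}

For each $\psi$ fix $h_\psi$ and $S_\psi$ as in Step~1. Call a pair
{\it $\psi$-regular} if it has a difference and satisfies (\ref{pot}) with
$h=h_\psi$. Call an equivalence relation on $\Omega_\ell$ {\it admissible}
if it contains the edges and has the following property for every $\psi$.
Any two equivalent points are joined by a finite chain in their class, each
link of which is either $\psi$-regular or an edge with an end in $S_\psi$.
The relation generated by the edges is admissible, and so is an increasing
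union of admissible relations. By Zorn's lemma there is a maximal admissible
relation $\cE$.

A shortest chain of the above kind visits no point twice, so at most $2R$ of
its links are not regular. It has no two consecutive regular links, so it
has at most $4R+1$ links in all. Therefore
\[
|\psi([\alpha,\beta])|\leq A:=2Rs+2R(2R+1)
\]
for all $(\alpha,\beta)\in\cE$ and all $\psi$. By (d), $\cE$ and its closure
$\overline{\cE}$ lie in $\Delta_{2A}$.

Given $\psi$ and a pair in $\overline{\cE}$, approximate the pair by pairs
in $\cE$. Their shortest chains have bounded length, so along a subnet they
converge, with the type of each link fixed. The links of the limit chain lie
in $\overline{\cE}$. By (b) and (d) they are again $\psi$-regular or edges
with an end in $S_\psi$. Thus $\overline{\cE}$ generates an admissible
relation, and maximality gives $\overline{\cE}=\cE$.

\medskip\noindent
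{\it Step 3. Construction of the potential.}

The function $\psi([\alpha,\beta])$ is continuous on $\cE$. For each class
$T$ choose $\alpha_T\in T$. Since $T$ is closed and $\Omega$ is compact and
totally disconnected, $\psi([\alpha_T,\cdot\,])$ extends to a continuous
function $h_T:\Omega\to\ZZ$. The pairs in $\cE$ for which $h_T$ violates
(\ref{pot}) form a compact set. Its image in the compact Hausdorff space
$Q=\Omega_\ell/\cE$ does not contain $T$. So $h_T$ satisfies (\ref{pot}) on
all classes in a neighbourhood of $T$.

A continuous Hausdorff image of a compact scattered space is scattered, and
hence totally disconnected. We can therefore partition $Q$ into finitely
many open and closed sets, over each of which one $h_T$ satisfies
(\ref{pot}). These functions define a continuous function on $\Omega_\ell$.
Any continuous integer-valued extension to $\Omega$ is the required
potential. \ep

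\subsection{The invariant class}

\noindent{\it Proof of Proposition~\ref{exist}.}
Suppose that there is no such class. Identify $\cZ$ with $\ZZ^{(P)}$ by the
$0$th basis and take $\cN$ as in Section~\ref{short}. Let $\Sigma$ be the
closure of the set of homomorphisms $z\mapsto z\cdot L_n$. By
Lemmas~\ref{few} and~\ref{closed} this is a system for a suitable $N(B)$.
Let $\alpha_n\in\Omega$ be the point given by $L_n$, and let $h$ be a
potential on $\Omega$ for $z\mapsto z\cdot L_0$. We claim that
\begin{equation}\label{tel}
\delta_n\cdot L_0=h(\alpha_{n+1})-h(\alpha_n)\qquad\mbox{for all large }n.
\end{equation}

Otherwise take a cluster point $(\alpha,w,\beta)$ of
$(\alpha_n,\delta_n,\alpha_{n+1})$ as $n\to\infty$ through the indices
violating (\ref{tel}). Each $L_m$ has finite support, so (\ref{s}) gives
$\|w\|\leq s$ and $|w\cdot L_m|\leq s$ for all $m$. Thus $w\in\cW$. For
$y\in\cW$, the identity $\alpha_{n+1}(y)-\alpha_n(y)=\delta_n\cdot y$ passes
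to the limit. Hence $(\alpha,\beta)$ is an edge with difference $w$, and
$w\cdot L_0\neq h(\beta)-h(\alpha)$. This is impossible.

Since $h$ is bounded, summing (\ref{tel}) shows that $d(0,n)$ is bounded,
contrary to the hypothesis. \ep

\section{Riccati systems}\label{sec4}

\subsection{The fibration}

The first lemma does not assume bounded increments.

\begin{lemma}\label{alt}
Let the degrees be unbounded, and let $\omega$ be a primitive isotropic
class with $\omega\cdot L_n\leq k$ for all $n$. Then either $\omega$ is a
rational pencil, or there is a model $X$ such that, for all $n$,
\begin{equation}\label{halphen}
L_n=y_n-\sum_p\mu_{n,p}E_p,\qquad y_n\in\pic(X),\qquad
\mu_{n,p}\geq0,\qquad\sum_p\mu_{n,p}\leq3k.
\end{equation}
\end{lemma}

\bp Choose $X$ of least Picard number with $\omega\in\pic(X)$. By
(\ref{close}), $\omega/(\omega\cdot L_0)$ is the limit of a subsequence of
$L_n/d(0,n)$. Hence $\omega$ is nef, and (\ref{noether}) gives
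$K\cdot\omega\leq0$.

Suppose $K\cdot\omega<0$. Then $K_X-\omega$ is not effective, and the
Riemann--Roch theorem gives $h^0(\omega)\geq2$. The moving part of
$|\omega|$ is nef and orthogonal to $\omega$. By the Hodge index theorem it
is proportional to $\omega$, and by primitivity it equals $\omega$. As
$\omega^2=0$, there are no base points. The Stein factorisation gives a
fibration over $\PP^1$, whose fibre class is $\omega$ by primitivity. The
adjunction formula shows that the general fibre is rational.

Suppose $K\cdot\omega=0$. By the cone theorem \cite[Theorem 1.24]{km}, the
closed cone of curves of $X$ is generated by its part on which $K_X\geq0$
and by irreducible curves $\Gamma$ with $-3\leq K_X\cdot\Gamma<0$. Let such
a curve have $\omega\cdot\Gamma=0$. If $\Gamma^2<0$, it is a $(-1)$-curve
and can be contracted, contrary to the choice of $X$. If $\Gamma^2\geq0$, it
is proportional to $\omega$, contrary to $K\cdot\omega=0$. Thus
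$\omega\cdot\Gamma\geq1$ for all these curves, and $K_X+3\omega$ is nef.

Decompose $L_n$ over $X$ as in (\ref{halphen}). The class $y_n$ is
effective, and $K\cdot L_n=-3$. Therefore
$\sum_p\mu_{n,p}=-3-K_X\cdot y_n\leq3\,\omega\cdot y_n\leq3k$. \ep

\begin{lemma}\label{nohalphen}
If the increments are bounded and {\rm(\ref{halphen})} holds, then the
degrees are bounded.
\end{lemma}

\bp We have $|y_m\cdot y_n-d(m,n)|\leq9k^2$ and $y_0^2\geq1$. For
$t_n=y_{n+1}-y_n$, both $t_n^2$ and $t_n\cdot y_0$ are therefore bounded. By
the Hodge index theorem $t_n$ takes finitely many values.

Let $V$ be the set of values taken infinitely often, and choose $n_1$ with
$t_n\in V$ for $n\geq n_1$. By (\ref{bi}), $t\cdot y_m$ is bounded
independently of $t\in V$ and $m$. The classes $y_n-y_{n_1}$, $n\geq n_1$,
thus lie in the span of $V$ and define finitely many linear forms on it. Two
classes in this span which define the same form have the same square. Hence
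$(y_n-y_{n_1})^2=-2d(n_1,n)+O(1)$ is bounded, and so is $d(0,n)$. \ep

\subsection{Reduction to a cascade}

The construction below is the classical reduction of a rational pencil to a
pencil of lines, with control of the degrees. For autonomous mappings,
(\ref{formula}) gives the growth rate found in \cite{bd}.

\begin{prop}\label{red}
A mapping is linearisable if and only if there is a rational pencil $\omega$
for which $k_n=\omega\cdot L_n$ is bounded. In that case
\begin{equation}\label{formula}
d(m,n)=\frac{k_mk_n}{2}\,b(m,n)+O(1)
\end{equation}
uniformly in $m\leq n$. If moreover $k_n$ is eventually constant, the
increments are bounded.
\end{prop}

\bp If the mapping is linearisable, the lines $u={\rm constant}$ give a
rational pencil with $k_n\leq\deg g_n$.

Conversely, let $k_n\leq k$ and fix $m$. Since $\omega^2=0$, the pencil has
at most $k^2$ base points in the $m$th plane. Blow them up. Then contract
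$(-1)$-curves in the fibres, at most $k^2-1$ times, to reach a Hirzebruch
surface ${\mathbb F}_e$. Let $\xi$ be the class of a section with
$\xi^2=-e$. Over this model write, for any $n$,
\[
L_n=k_n\xi+\beta_n\omega-\sum_p\mu_{n,p}E_p.
\]
Here $0\leq\mu_{n,p}\leq k_n$, because $E_p$ and $\omega-E_p$ are effective.
The equations $K\cdot L_n=-3$ and $L_n^2=1$ give
\begin{equation}\label{two}
2\beta_n=(e-2)k_n+3+\sum_p\mu_{n,p},\qquad
\sum_p\mu_{n,p}(k_n-\mu_{n,p})=(2k_n-1)(k_n-1).
\end{equation}

For $n=m$ at most $k^2-1$ multiplicities are nonzero, and
$\beta_m-ek_m=L_m\cdot\xi\geq0$. The first equation then bounds $e$ and
$\beta_m$ in terms of $k$. Choose a base coordinate $u$ and a fibre
coordinate $v$ on ${\mathbb F}_e$ such that $1,u,v$ are sections of a
divisor of class $\xi+(e+1)\omega$. They define a birational map $g_m=(u,v)$
of the $m$th plane, of degree at most
\[
L_m\cdot(\xi+(e+1)\omega)=\beta_m+k_m.
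\]
This is bounded independently of $m$. The maps
$g_{m+1}\circ\vp_m\circ g_m^{-1}$ preserve the pencil $u={\rm constant}$, so
they have the form (\ref{cascade}).

By the second equation in (\ref{two}), all but at most $2k^2$ of the nonzero
$\mu_{n,p}$ equal $k_n$. For $n\geq m$, the number of nonzero $\mu_{n,p}$
differs from $b(m,n)$ by at most $k^2$. Hence $\beta_n=k_nb(m,n)/2+O(1)$.
Since $L_m\cdot L_n=k_m\beta_n+O(1)$, we obtain (\ref{formula}).

Finally let $k_{m+1}=k_m$. Then $\xi$ does not occur in $\delta_m$. As
$b(m,m+1)\leq3D$, the class $\delta_m$ is a combination of $\omega$ and a
bounded number of the $E_p$, with bounded coefficients. Each of these
classes meets every $L_n$ in a number between $0$ and $k$. So
$\delta_m\cdot L_n$ is bounded independently of such $m$ and of $n$. \ep

\noindent{\it Proof of Theorem~\ref{main}.}
Let the increments be bounded and the degrees unbounded.
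Proposition~\ref{exist} gives an isotropic class $\omega$, which we take
primitive, with $\omega\cdot L_n$ bounded. It is a rational pencil by
Lemmas~\ref{alt} and~\ref{nohalphen}. Since $d(0,n)$ is unbounded,
Lemma~\ref{lock} shows that $\omega\cdot L_n$ is eventually constant.
Together with Proposition~\ref{red}, this proves ii) and shows that the
mapping is linearisable.

Mappings with bounded degrees are linearisable too, and linearisability is
invariant under gauge transformations. Conversely, a mapping of the form
(\ref{cascade}) has $k_n=1$, so its increments are bounded. This proves i).
\ep

\subsection{Mappings on $\PP^1\times\PP^1$}

Three-point mappings are usually written on $\PP^1\times\PP^1$. Let
$\tilde d(m,n)$ be the sum of the four degrees, in $x$ and in $y$, of the
two components of $\vp_{n-1}\circ\cdots\circ\vp_m$. Then
$\tilde d(m,n)=H_m\cdot H_n$, where $H_n$ is the sum of the two rulings at
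time $n$.

Choose a point $p$ at which every $\vp_{n-1}\circ\cdots\circ\vp_0$ is a
local isomorphism; only countably many curves must be avoided. Projecting
each quadric from the image of $p$ gives planes with $L_n=H_n-E_p$, so that
$d(m,n)=\tilde d(m,n)-1$. Theorem~\ref{main} therefore applies with
$\tilde d$ in place of $d$.

For the two Riccati systems of \cite{tegors}, the degrees computed there
give $\tilde d(m,m+j)=4j$ and $8j-4$ for $j\geq2$. These sequences alone
imply that both systems are linearisable. The pencils found there have $k=2$
and $k=4$.

\section{Unconfined singularities}

Linearisable mappings owe their degree growth to the accumulation of base
points, as (\ref{formula}) shows. The converse gives a test which uses only
one starting time. For a single map, Bisi, Calabri and Mella \cite{bcm}
showed that a map of degree $d\geq4$ with more than $d+2$ base points is of
de Jonqui\`eres type. For a sequence, any positive proportion of $d$ is
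enough, up to a gauge transformation.

\begin{thm}\label{second}
A mapping with $d(0,n)\to\infty$ is linearisable if and only if
$d(0,n)=O(b(0,n))$.
\end{thm}

\bp Necessity follows from (\ref{formula}). Conversely, write $d_n=d(0,n)$
and let $d_n\leq A\,b(0,n)$ for large $n$, with $A$ an integer. By
(\ref{noether}), at least half of the base points have multiplicity at most
$6A$. So at least $d_n/(12A^2)$ of them have the same multiplicity
$a\leq6A$. Apply Lemma~\ref{core} to their classes $E_p$, in the $n$th basis
and with $B=1$. After division by an integer we obtain, for large $n$, a
primitive isotropic class $\omega_n$ with
\[
\omega_n\cdot L_n\leq6A,\qquad\omega_n\cdot L_0\leq36A^2.
\]
Also $\omega_n\cdot L_{n+1}\leq\|\omega_n\|_n\|L_{n+1}\|_n\leq12AD$.

By (\ref{close}), the vectors $\omega_n/(\omega_n\cdot L_0)$ and
$\omega_{n+1}/(\omega_{n+1}\cdot L_0)$ are both within $O(d_{n+1}^{-1/2})$
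of $L_{n+1}/d_{n+1}$ in the $0$th basis. Their coordinates are rational with
bounded denominators, so they coincide for large $n$. Thus $\omega_n$ is
eventually a fixed class $\omega$, and $\omega\cdot L_n$ is bounded.

If (\ref{halphen}) held, then $b(0,n)$ would be bounded, as one sees on a
model dominating both $X$ and the $0$th plane. So $\omega$ is a rational
pencil by Lemma~\ref{alt}, and Proposition~\ref{red} applies. \ep

\section{Two mappings which are not linearisable}\label{examples}

Both examples run through powers of autonomous maps at a chosen pace, a
device used by Mase \cite{mase}.

\subsection{A constant depending on the starting time}

Let $f(x,y)=(x,xy)$ and $g(x,y)=(xy,y)$. Choose
$\vp_n\in\{f^{\pm1},g^{\pm1}\}$ so that the compositions from time $0$ run
through
\[
f,\ f^2,\ \dots,\ f^j,\ f^{j-1},\ \dots,\ {\rm id},\
g,\ g^2,\ \dots,\ g^j,\ g^{j-1},\ \dots,\ {\rm id}
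\]
for $j=1,2,\dots$ in turn. Then $|d(0,n+1)-d(0,n)|=1$, so $\|\delta_n\|_0$
is bounded. For each $m$ the increments $\delta_n\cdot L_m$ are therefore
bounded by a constant depending on $m$.

The map $g^j\circ f^{-j}=(x^{1-j^2}y^j,\,x^{-j}y)$ is a composition of $2j$
consecutive steps and has degree at least $j^2-1$. For a linearisable
mapping, (\ref{formula}) and the subadditivity of $b$ give
$d(m,n)=O(1+n-m)$. So this mapping is not linearisable.

\subsection{Linear upper and lower bounds}

Blow up the nine base points of a general pencil of cubics. Translation
along the fibres gives a group of automorphisms $t_\alpha$, indexed by the
lattice $F^\perp/\ZZ F$ of type $E_8$, where $F$ is the fibre class. They
act on the Picard group by the usual translation formula (see \cite{sakai})
\[
z\mapsto z+(z\cdot F)\alpha
-\Big(z\cdot\alpha+\frac{\alpha^2}{2}\,z\cdot F\Big)F.
\]
As a map of the plane, $t_\alpha$ thus has degree $1+\frac92|\alpha|^2$,
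where $|\alpha|^2=-\alpha^2$. It has at most nine base points.

We follow a snowflake curve, in the manner of Assouad \cite{assouad}.
Identify $E_8\otimes{\mathbb R}$ with ${\mathbb C}^4$, with orthonormal
basis $e_0,\dots,e_3$, and put
\[
\gamma(t)=\sum_{j\in\ZZ}2^j\big(\exp({\rm i}t/4^j)-1\big)\,e_{j\bmod4}.
\]
Let $\tau=|t-t'|>0$. The $j$th term of $\gamma(t)-\gamma(t')$ has modulus at
most $\min(2^{j+1},\tau2^{-j})$, so $|\gamma(t)-\gamma(t')|=O(\sqrt\tau)$.
Now choose $j$ with $\theta=\tau/4^j\in(\pi/4,\pi]$. The $j$th term has
modulus at least $2^{j+1}\theta/\pi$. The other terms in the same coordinate
contribute at most $2^j(2+\theta)/15$. Hence
$|\gamma(t)-\gamma(t')|\geq2^j/4\geq\sqrt\tau/8$.

Let $\alpha_n$ be a lattice point nearest to $\gamma(n)$, and put
$\vp_n=t_{\alpha_{n+1}-\alpha_n}$. These maps have bounded degree, and
$d(m,n)=1+\frac92|\alpha_n-\alpha_m|^2$. There are therefore constants
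$c_1,c_2>0$ with
\[
c_1(n-m)\leq d(m,n)\leq c_2(n-m)\qquad\mbox{for all }m<n.
\]
Since $b(0,n)\leq9$, Theorem~\ref{second} shows that the mapping is not
linearisable.

\section{Conclusion}

We have shown that, for nonautonomous birational mappings of the plane with
steps of bounded degree and arbitrary coefficients,\\
i) bounded increments force either bounded degrees or a rational fibration
which is carried from each surface to the next, and hence a reduction to two
projective mappings in cascade;\\
ii) every linearisable mapping has bounded increments in a suitable gauge,
and its degrees are given up to a bounded error by the degrees of the fibres
and the number of base points;\\
iii) linear order of growth, even uniformly in the starting time, does not
imply linearisability.

Two questions remain. Our proof uses compactness and gives no explicit bound
for the degree of the fibres in terms of $C$ and $D$. We have also not
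decided whether $d(0,n)=cn+O(1)$, for one starting time and without
information on the base points, implies linearisability.

\end{document}
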